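\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\x}{{\bf x}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\abs}[1]{\left| #1 \right|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Almost nets for arbitrary boxes]{Almost nets for arbitrary boxes from global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


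\begin{abstract}
For any dimension $s \ge 1$ and any $0<\eps \le 1/2$, we construct a sequence in $[0,1)^s$ with the following property. In every block
of consecutive terms, every axis-parallel box receives its expected number of points up to a factor $1 \pm \eps$, as soon as this
number is at least $c\eps^{-2}s\log(2s)$. The threshold does not depend on the length of the block, and the exponents of $s$ and of
$1/\eps$ are both best possible. This solves the problem of extending the almost nets of Bukh and Chao from elementary intervals to
all boxes. For elementary intervals in a prime-power base, global function fields allow us to remove the logarithm from the bound of
Bukh and Chao. We also show that the factor $\eps^{-2}$ is necessary down to values of $\eps$ that are exponentially small in $s$.
\end{abstract}

\maketitle

\section{Introduction} \label{se1}

Let $\cP$ be a point set of $N$ points in $[0,1)^s$. For a subset $J$ of the cube, we write $A(J;\cP)$ for the number of points of
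$\cP$ in $J$, counted with multiplicity, and $\lambda_s(J)$ for the Lebesgue measure of $J$. By a \emph{box} we mean a product of
bounded intervals, each of which may be open, closed, or half-open. A basic question about uniform distribution at small scales is
how large the expected number $N\lambda_s(J)$ of points in a box must be before one can guarantee that
\begin{equation} \label{eqrel}
\abs{A(J;\cP)-N\lambda_s(J)} \le \eps N\lambda_s(J).
\end{equation}
We look for a threshold $m$ such that \eqref{eqrel} holds whenever $N\lambda_s(J) \ge m$. It should be independent of $N$ and should
grow slowly with $s$ and $1/\eps$.

Each of the two classical methods achieves only one of these aims. Independent random points allow $m=O(\eps^{-2}s\log N)$, by the
sampling theorem of Li, Long, and Srinivasan~\cite{LLS}. The dependence on $N$ cannot be removed here, since random points leave empty
boxes of volume of order $N^{-1}\log N$. The nets of Niederreiter~\cite{N87} and the lattices of Frolov~\cite{Fr} and
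Skriganov~\cite{Sk} lead to thresholds that are independent of $N$, but the resulting bounds are at least exponential in $s$.

Bukh and Chao~\cite{BC1} showed that both aims can be met if $J$ is restricted to the elementary intervals in a prime base $q$. Their
\emph{almost nets} satisfy \eqref{eqrel} for these intervals with $m=O(\eps^{-2}s\log(qs))$. The corresponding problem for arbitrary
boxes was left open. It does not reduce to the case of elementary intervals, because a box may contain only elementary intervals whose
volume is exponentially smaller than its own. Polynomial thresholds for arbitrary boxes are known for the weaker requirement
$A(J;\cP) \ge 1$, which defines the dispersion of $\cP$. For this requirement, Bukh and Chao~\cite{BC2} obtained $m=O(s^2\log s)$, and
Wengiel~\cite{We} has recently improved this to $(2+o(1))s\log s$.

In this paper we solve the problem for arbitrary boxes. Theorem~\ref{th1} gives \eqref{eqrel} with
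$$
m=O(\eps^{-2}s\log(2s)),
$$
for all blocks of consecutive terms of one infinite sequence. We know of no earlier threshold for \eqref{eqrel} and arbitrary boxes
that is independent of $N$ and polynomial in $s$. Theorem~\ref{th2} and Corollary~\ref{co1} improve the bound for almost nets from
$O(\eps^{-2}s\log(qs))$ to $O(\eps^{-2}s)$, with an absolute implied constant and for all prime powers $q$. Theorem~\ref{th3} shows that
the factor $\eps^{-2}$ is needed in both results unless $\eps$ is exponentially small in $s$.

Both constructions take a union of random cosets of an additive subgroup of a global field. Multiplication by units of the field
shows that the number of essentially different boxes is bounded independently of $N$. The plan of sorting boxes into finitely many
types and then choosing random translates is due to Bukh and Chao~\cite{BC1,BC2}. Wengiel~\cite[Section~8]{We} carried it out for the
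dispersion in totally real number fields, and Lemmas~\ref{le1} and~\ref{le2} below are versions of two steps in his proof. For the
two-sided estimate we need a lattice point count with a square-root error. We also let the types describe only a box that
\emph{surrounds} $J$, and treat all its subboxes at once. This keeps the number of types independent of $\eps$.

Section~\ref{se2} collects the definitions and two facts on random sampling. The sequence is constructed in Section~\ref{se3} and
analyzed in Section~\ref{se4}. Section~\ref{se5} deals with almost nets from global function fields, and Section~\ref{se6} with lower
bounds and the gaps that remain.

\section{Background on almost nets and random sampling} \label{se2}

Throughout, point sets are multisets, $\log$ is the natural logarithm, and $c,c_0,c_1,\ldots$ are positive absolute constants.

\begin{definition} \label{de1}
Let $m>0$ and $0<\eps \le 1/2$. A point set $\cP$ of $N$ points in $[0,1)^s$ is \emph{$(m,\eps)$-balanced} if \eqref{eqrel} holds for
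every box $J \subseteq [0,1)^s$ with $N\lambda_s(J) \ge m$. A sequence $\x_0,\x_1,\ldots$ in $[0,1)^s$ is \emph{$(m,\eps)$-balanced} if
the points $\x_k,\ldots,\x_{k+N-1}$ form an $(m,\eps)$-balanced point set for all integers $k \ge 0$ and $N \ge 1$.
\end{definition}

An \emph{elementary interval in base} $b \ge 2$ is a box
\begin{equation} \label{eqel}
J=\prod_{i=1}^s \big[a_ib^{-d_i},(a_i+1)b^{-d_i}\big) \subseteq [0,1)^s,
\end{equation}
where the $a_i$ and $d_i$ are nonnegative integers. The following notion comes from~\cite{BC1}.

\begin{definition} \label{de2}
Let $b \ge 2$, $m \ge 1$, and $n \ge 0$ be integers and let $0<\eps \le 1/2$. An \emph{$(m,\eps)$-almost net of order $n$ in base $b$}
is a point set $\cP$ of $mb^n$ points in $[0,1)^s$ such that $\abs{A(J;\cP)-m} \le \eps m$ for every elementary interval $J$ in base $b$
of volume $b^{-n}$.
\end{definition}

Repeated points in an almost net can be separated by moving them inside their elementary cubes of side $b^{-n}$. Thus it makes no
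difference whether Definition~\ref{de2} is read for sets or for multisets.

We use the Chernoff bound in the following form. If $Z$ is a binomial random variable with mean $z$ and $0<\theta \le 1$, then
\begin{equation} \label{eqch}
\Pr(\abs{Z-z}>\theta z) \le 2\exp(-\theta^2z/3).
\end{equation}
The boxes in $\R^D$ form a class of Vapnik--Chervonenkis dimension $2D$. The sampling theorem of Talagrand~\cite{Ta} (see
also~\cite{LLS}) therefore specializes as follows. Heinrich, Novak, Wasilkowski, and Wo\'zniakowski~\cite{HNWW} used that theorem to
bound the star discrepancy.

\begin{proposition} \label{pr1}
There is a constant $c_0$ with the following property. Let $Y \subset \R^D$ be finite and nonempty, let $0<\theta,\gamma<1$, and let
$y_1,\ldots,y_r$ be independent and uniformly distributed in $Y$, where $r \ge c_0\theta^{-2}(D+\log(1/\gamma))$. Then, with probability
at least $1-\gamma$,
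$$
\abs{\frac{\#\{j: y_j \in B\}}{r}-\frac{\#(Y \cap B)}{\#Y}} \le \theta \qquad \mbox{for all boxes } B \subset \R^D.
$$
\end{proposition}

\section{The construction} \label{se3}

Fix $s \ge 1$ and $0<\eps \le 1/2$. Let $D$ be the least power of $2$ that exceeds $s$, so that $2 \le D \le 2s$, and put
$$
\eta=\eps/3, \qquad v_0=(8D)^{6D}.
$$
Let $\omega$ be a primitive root of unity of order $4D$. The field $K=\Q(\omega+\omega^{-1})$ is totally real of degree $D$, and its ring
of integers is $\Z[\omega+\omega^{-1}]$ (see \cite[Proposition~2.16]{Wa}). We regard $K$ as a subset of $\R^D$ by means of its $D$
embeddings. Multiplication is then coordinatewise, and the norm is $\Nm(x)=x_1 \cdots x_D$. Multiplication by a nonzero $a \in K$ maps
boxes to boxes and multiplies volumes by $\abs{\Nm(a)}$.

The ring of integers becomes a lattice $\Lambda \subset \R^D$. Let $\delta$ be its covolume, so that $\delta^2$ is the discriminant of
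$K$. The elements $1$ and $\omega^j+\omega^{-j}$, $1 \le j<D$, form a basis of $\Lambda$ and lie in $[-2,2]^D$. Hence, using Hadamard's
inequality for the upper bound,
\begin{equation} \label{eqde}
1 \le \delta \le (2\sqrt{D})^D \qquad \mbox{and} \qquad \Lambda+[-D,D]^D=\R^D.
\end{equation}
Every nonzero $x \in \Lambda$ has $\abs{\Nm(x)} \ge 1$. The dual lattice $\Lambda^*$ is the inverse different of $K$, and so every nonzero
$\xi \in \Lambda^*$ has $\abs{\Nm(\xi)} \ge \delta^{-2}$.

We now define a periodic multiset $\cX \subset \R^D$ and its density $\rho$. If $\eta \le v_0^{-1/2}$, we take $\cX=\Lambda$ and
$\rho=1/\delta$. In the main case $\eta>v_0^{-1/2}$, we put
$$
v=100v_0, \qquad p=(8D)^8.
$$
It follows from \eqref{eqde} that
\begin{equation} \label{eqp}
6v\delta<p^D \le v^2.
\end{equation}
Let $R$ be the least positive integer for which
\begin{equation} \label{eqm}
m_0:=Rv/p^D \ge c_1\eta^{-2}D\log D,
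\end{equation}
where the large constant $c_1$ will be fixed in the proof of Proposition~\ref{pr2}. We choose cosets $\Gamma_1,\ldots,\Gamma_R$
independently and uniformly from the $p^D$ elements of $\Lambda/p\Lambda$. Then $\cX$ is the union of these cosets, counted with
multiplicity, and
$$
\rho=\frac{R}{p^D\delta}=\frac{m_0}{v\delta}.
$$

In either case, we list the points of $\cX$ in the strip $[0,1)^{D-1} \times [0,\infty)$, with multiplicity, in such a way that their
last coordinates satisfy $\tau_0 \le \tau_1 \le \cdots$. Writing $w_0,w_1,\ldots$ for this list, we put
\begin{equation} \label{eqx}
\x_n=(w_{n,1},\ldots,w_{n,s}) \in [0,1)^s \qquad \mbox{for } n=0,1,\ldots .
\end{equation}
Proposition~\ref{pr2} will show, in particular, that the list is infinite for a suitable choice of the cosets.

\begin{remark} \label{re1}
The number $R$ of random choices is at most $\exp(O(s\log(2s)))$. They are made once, and they determine the whole sequence.
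\end{remark}

\section{The main result} \label{se4}

We begin with two lemmas on the lattice $\Lambda$. The first one is a counting estimate of the kind proved in~\cite{Sk}, with the
dependence on the dimension made explicit.

\begin{lemma} \label{le1}
If $B \subset \R^D$ is a box of volume $V\delta$ with $V \ge v_0$, then $\abs{\#(\Lambda \cap B)-V} \le \sqrt{V}$.
\end{lemma}

\begin{proof}
Divide each coordinate by the corresponding side length of $B$. This turns $B$ into a cube $B_0$ of side $1$, with center $y$ say, and
$\Lambda$ into a lattice $L$ of covolume $1/V$. Every nonzero $\xi$ in the dual lattice $L^*$ satisfies
$$
\abs{\xi_1 \cdots \xi_D} \ge V\delta \cdot \delta^{-2}=V/\delta=:\nu.
$$
Thus a box of volume less than $\nu$ contains at most one point of $L^*$. By subdivision, a box of volume $W$ contains at most $W/\nu+1$
such points.

Let $g_{\pm}$ be the convolution of the indicator function of the centered interval of length $1 \pm 1/V$ with the uniform probability
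density on the centered interval of length $1/V$. Put $f_{\pm}(x)=\prod_i g_{\pm}(x_i-y_i)$. These functions are continuous and compactly
supported, and $f_- \le {\bf 1}_{B_0} \le f_+$. The Fourier transforms of the factors satisfy
$$
\abs{\widehat{g}_{\pm}(t)} \le \min(2,1/\abs{t})\min(1,V/\abs{t}).
$$
Let $I_0=(-1,1)$ and $I_k=\{t: 2^{k-1} \le \abs{t}<2^k\}$ for $k \ge 1$. For all $k \ge 0$ and $t \in I_k$ we then have
$\abs{\widehat{g}_{\pm}(t)} \le 2^{1-k}\min(1,2^{1-k}V)$.

Consider $I_{k_1} \times \cdots \times I_{k_D}$ and put $\kappa=k_1+\cdots+k_D$. This set contains no nonzero point of $L^*$ unless
$2^{\kappa}>\nu$, and it lies in a box of volume $2^{D+\kappa}$. It therefore contains at most $2^{D+1+\kappa}/\nu$ nonzero points of
$L^*$. Summing over $k_1,\ldots,k_D$, we get
$$
\sum_{\xi \in L^* \setminus \{0\}} |\widehat{f}_{\pm}(\xi)| \le \frac{2 \cdot 4^D}{\nu}\Big(\sum_{k=0}^{\infty}\min(1,2^{1-k}V)\Big)^D
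\le \frac{2}{\nu}(4\log_2V+16)^D.
$$
In particular, the Poisson formula $\sum_{x \in L}f_{\pm}(x)=V\sum_{\xi \in L^*}\widehat{f}_{\pm}(\xi)$ applies. The term $\xi=0$
contributes $V(1 \pm 1/V)^D$, which differs from $V$ by at most $2D$. With $z=V^{1/D}$ and \eqref{eqde}, this yields
$$
\abs{\#(\Lambda \cap B)-V} \le 2D+2\delta(4\log_2V+16)^D \le 4\delta(5D\log_2z)^D \le (20D^{3/2}\log_2z)^D.
$$
Since $z \ge (8D)^6 \ge 2^{24}$, each of $20D^{3/2}$ and $\log_2z$ is at most $z^{1/4}$. The last expression is therefore at most
$z^{D/2}=\sqrt{V}$.
\end{proof}

\begin{lemma} \label{le2}
Let $v=100v_0$. There is a family $\cC$ of at most $v^3$ closed boxes, with volumes in $[v\delta,6v\delta]$, which has the following
property. Every box $B \subset \R^D$ with $v\delta \le \lambda_D(B) \le 2v\delta$ is contained in $uC+\mu$ for some $C \in \cC$, some unit
$u$ of the ring $\Lambda$, and some $\mu \in \Lambda$.
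\end{lemma}

\begin{proof}
Fix a generator for each nonzero principal ideal of $\Lambda$. Let $B$ have side lengths $l_1,\ldots,l_D$ and volume $V\delta$, where
$v \le V \le 2v$. By Minkowski's convex body theorem, there is a nonzero $a \in \Lambda$ with $\abs{a_i} \le l_iV^{-1/D}$ for all $i$.
Then $1 \le \abs{\Nm(a)} \le \delta$. We write $a=ua^*$, where $a^*$ is the fixed generator of $a\Lambda$ and $u$ is a unit.

The box $a^{-1}B$ has volume at most $2v\delta$, and all its sides have length at least $V^{1/D} \ge 2D$. By \eqref{eqde}, there is
$\mu' \in \Lambda$ such that the lower vertex of $a^{-1}B-\mu'$ lies in $[-D,D]^D$. Let $C_0$ be the smallest closed box with vertices in
$\Z^D$ that contains $a^{-1}B-\mu'$. In passing to $C_0$, each side grows by less than $2$. The volume therefore grows by a factor of at
most $(1+1/D)^D<3$. Hence $C=a^*C_0$ has volume in $[v\delta,6v\delta]$, and $B \subseteq uC+a\mu'$.

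Let $\cC$ consist of all boxes $C$ obtained in this way. There are at most $(2D+1)^D$ possible lower vertices of $C_0$. Its side lengths
are positive integers with product at most $6v\delta$, and the number of such $D$-tuples is at most
$$
\sum_{n_1,\ldots,n_D \ge 1}\Big(\frac{6v\delta}{n_1 \cdots n_D}\Big)^2=36v^2\delta^2\zeta(2)^D.
$$
In the same way, the number of ideals of norm at most $\delta$ is at most $\delta^2\zeta_K(2) \le \delta^2\zeta(2)^D$, where $\zeta_K$ is
the Dedekind zeta function of $K$. This bounds the number of possible $a^*$. Since $(2D+1)\zeta(2)^2 \le 8D$, we conclude from
\eqref{eqde} that
$$
\#\cC \le 36(8D)^D\delta^4v^2 \le (768D^3)^Dv^2 \le v^3. \qedhere
$$
\end{proof}

\begin{proposition} \label{pr2}
There is a constant $c_2$ such that the following holds with $m_1=c_2\eta^{-2}D\log D$. For a suitable choice of the cosets in
Section~\ref{se3}, every box $B \subset \R^D$ with $\rho\lambda_D(B) \ge m_1$ satisfies
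\begin{equation} \label{eqX}
\abs{A(B;\cX)-\rho\lambda_D(B)} \le \eta\rho\lambda_D(B).
\end{equation}
\end{proposition}

\begin{proof}
If $\eta \le v_0^{-1/2}$, then $\cX=\Lambda$, and Lemma~\ref{le1} gives \eqref{eqX} whenever $\rho\lambda_D(B) \ge \eta^{-2}$. We may thus
assume that $\eta>v_0^{-1/2}$, so that $v^{-1/2}<\eta/10$.

By a \emph{type} we mean a triple consisting of a box $C \in \cC$, the residue class modulo $p\Lambda$ of a unit $u$, and the residue class
modulo $p\Lambda$ of an element $\mu \in \Lambda$. By Lemma~\ref{le2} and \eqref{eqp}, there are at most $v^3p^{2D} \le v^7$ types.

Fix a type and put $Y=\Lambda \cap C$. Lemma~\ref{le1} gives $v/2 \le \#Y \le 7v$. The map
$$
\iota: Y \to \Lambda/p\Lambda, \qquad \iota(y)=uy+\mu+p\Lambda,
$$
depends only on the type. It is injective. Indeed, $\iota(y)=\iota(y')$ implies $y-y' \in p\Lambda$, whereas
$\abs{\Nm(y-y')} \le \lambda_D(C)<p^D$ by \eqref{eqp}, so that $y=y'$. For any box $B'$, put
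$$
Z(B')=\#\{1 \le j \le R: \Gamma_j \in \iota(Y \cap B')\}.
$$

The variable $r=Z(C)$ is binomial with mean $r_0=(m_0/v)\#Y$, and $m_0/2 \le r_0 \le 7m_0$. Put $\theta=\eta/50$. Since
$\log v=O(D\log D)$, we can fix $c_1$ in \eqref{eqm} so large that
$$
\theta^2m_0/6 \ge 8\log v \qquad \mbox{and} \qquad m_0/4 \ge c_0\theta^{-2}(D+8\log v).
$$
By \eqref{eqch}, we have $\abs{r-r_0} \le \theta r_0$ except with probability at most $2v^{-8}$, and this inequality implies
$r \ge m_0/4$. Now condition on the set of indices $j$ with $\Gamma_j \in \iota(Y)$, assuming that its size $r$ satisfies this inequality.
The points $\iota^{-1}(\Gamma_j)$ belonging to these indices are independent and uniformly distributed in $Y$. We apply
Proposition~\ref{pr1} to them with $\gamma=v^{-8}$. Altogether, except with probability at most $3v^{-8}$, we obtain
\begin{equation} \label{eqZ}
\abs{Z(B')-\frac{m_0}{v}\#(Y \cap B')} \le \theta r+\abs{r-r_0} \le 3\theta r_0 \le \frac{\eta m_0}{2}
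\qquad \mbox{for all boxes } B'.
\end{equation}
Consequently, with probability at least $1-3/v>0$, the estimate \eqref{eqZ} holds for all types. We fix such a choice of the cosets.

Let $B$ be a box of volume $V\delta$ with $v \le V \le 2v$. Choose $C$, $u$, and $\mu$ by Lemma~\ref{le2}, and apply \eqref{eqZ} to the
corresponding type and to $B'=u^{-1}(B-\mu) \subseteq C$. The map $y \mapsto uy+\mu$ is a bijection from $Y \cap B'$ onto
$\Lambda \cap B$. As $\iota$ is injective, it follows that $Z(B')=A(B;\cX)$. We also have $\rho\lambda_D(B)=m_0V/v \ge m_0$. Therefore
\eqref{eqZ} and Lemma~\ref{le1} give
$$
\abs{A(B;\cX)-\rho\lambda_D(B)} \le \frac{\eta m_0}{2}+\frac{m_0}{v}\sqrt{V} \le
\Big(\frac{\eta}{2}+\frac{\eta}{10}\Big)\rho\lambda_D(B).
$$
Any box of volume at least $v\delta$ is a disjoint union of boxes with volumes in $[v\delta,2v\delta]$. Hence \eqref{eqX} holds whenever
$\rho\lambda_D(B) \ge m_0$. Finally, $m_0 \le c_1\eta^{-2}D\log D+1$ by \eqref{eqp} and the minimality of $R$.
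\end{proof}

\begin{theorem} \label{th1}
There is an absolute constant $c$ such that, for all $s \ge 1$ and $0<\eps \le 1/2$, there exists an $(m,\eps)$-balanced sequence in
$[0,1)^s$ with
$$
m \le c\,\eps^{-2}s\log(2s).
$$
\end{theorem}

\begin{proof}
Choose $\cX$ as in Proposition~\ref{pr2}. This multiset is locally finite, and by \eqref{eqX} it has infinitely many points in the strip
$[0,1)^{D-1} \times [0,\infty)$. Thus \eqref{eqx} defines an infinite sequence. We show that it is $(2m_1,\eps)$-balanced, which suffices
because $D \le 2s$.

Let $\cP$ consist of $\x_k,\ldots,\x_{k+N-1}$. We may assume that $N \ge 2m_1$, since otherwise there is nothing to prove. Put
$\tau=\tau_k$, $\tau'=\tau_{k+N-1}$, and $T=\rho(\tau'-\tau)$. For a box $J \subseteq [0,1)^s$, let
$\widetilde{J}=J \times [0,1)^{D-1-s}$. Then
\begin{equation} \label{eqsw}
A(\widetilde{J} \times (\tau,\tau');\cX) \le A(J;\cP) \le A(\widetilde{J} \times [\tau,\tau'];\cX),
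\end{equation}
and both of these boxes in $\R^D$ have volume $T\lambda_s(J)/\rho$.

Take first $J=[0,1)^s$. If $T<m_1$, then the larger box in \eqref{eqsw} lies in a box of volume $m_1/\rho$, and \eqref{eqX} gives the
contradiction $N \le (1+\eta)m_1$. Hence $T \ge m_1$, and \eqref{eqX} gives $(1-\eta)T \le N \le (1+\eta)T$.

Now let $J$ be any box with $N\lambda_s(J) \ge 2m_1$. Then $T\lambda_s(J) \ge m_1$. By \eqref{eqX} and \eqref{eqsw}, the number
$A(J;\cP)$ lies between $(1-\eta)T\lambda_s(J)$ and $(1+\eta)T\lambda_s(J)$. It follows that
$$
1-3\eta \le \frac{1-\eta}{1+\eta} \le \frac{A(J;\cP)}{N\lambda_s(J)} \le \frac{1+\eta}{1-\eta} \le 1+3\eta.
$$
Since $3\eta=\eps$, this is \eqref{eqrel}.
\end{proof}

\section{Almost nets from global function fields} \label{se5}

The logarithm in Theorem~\ref{th1} arises because there are $\exp(O(s\log(2s)))$ types. For elementary intervals, a global function field
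of genus $g$ over $\F_q$ reduces this number to $q^{O(g)}$. We refer to~\cite{St} for the facts on function fields that are used below,
and we write $\cL(E)$ for the Riemann--Roch space of a divisor $E$.

\begin{theorem} \label{th2}
Let $F$ be a global function field with full constant field $\F_q$, of genus $g$, and with at least $s+1$ rational places. Let
$0<\eps \le 1/2$, and let $m$ be an integer with
$$
m>3\eps^{-2}\log(2q^{6g}).
$$
Then there exists an $(m,\eps)$-almost net of order $n$ in base $q$ in $[0,1)^s$ for every $n \ge 0$.
\end{theorem}

\begin{proof}
Let $P_{\infty},P_1,\ldots,P_s$ be distinct rational places of $F$, and put
$$
U=\cL((n-1)P_{\infty}), \qquad V=\cL((n+2g-1)P_{\infty}).
$$
Then $U \subseteq V$, and $\dim V=n+g$ by the Riemann--Roch theorem. Fix a local parameter $z_i$ at each $P_i$ and a bijection
$\sigma: \F_q \to \{0,\ldots,q-1\}$. If $f \in V$ has the expansion $\sum_{j \ge 0}f_{i,j}z_i^j$ at $P_i$, we put
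$$
\phi(f)=\Big(\sum_{j=0}^{n-1}\sigma(f_{i,j})q^{-j-1}\Big)_{1 \le i \le s} \in [0,1)^s.
$$
This is a truncation of the radical-inverse map of Niederreiter and Yeo~\cite{NY}, and we describe its fibers by their argument.

Let $J$ be as in \eqref{eqel} with $b=q$ and $d_1+\cdots+d_s=n$, and put $E=\sum_i d_iP_i$. The condition $\phi(f) \in J$ prescribes the $n$
coefficients $f_{i,j}$ with $j<d_i$. The linear map $V \to \F_q^n$ that records these coefficients has the kernel
$$
W_E=\cL((n+2g-1)P_{\infty}-E).
$$
The divisor here has degree $2g-1$, so that $\dim W_E=g$. Hence the map is surjective, and $\phi^{-1}(J)$ is a coset of $W_E$. Moreover,
$U \cap W_E=\cL((n-1)P_{\infty}-E)=\{0\}$, since this divisor has negative degree. In particular, $\dim U \le n$.

Put $R=mq^n/\#U$, and choose $f_1,\ldots,f_R$ independently and uniformly from $V$. Let $\cP$ consist of the $mq^n$ points $\phi(f_j+u)$
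with $1 \le j \le R$ and $u \in U$. Let $\mathfrak{p}$ be the maximal ideal of the valuation ring of $P_{\infty}$, and consider the natural
map
$$
\pi: V \to G:=\mathfrak{p}^{-(n+2g-1)}/\mathfrak{p}^{-(n-1)}.
$$
Its kernel is $U$, and $\dim G=2g$. Each coset $f_j+U$ meets $\phi^{-1}(J)$ in at most one element, and so
\begin{equation} \label{eqA}
A(J;\cP)=\#\{1 \le j \le R: \pi(f_j) \in \pi(\phi^{-1}(J))\}.
\end{equation}
Each index $j$ is counted with probability $q^g\,\#U/q^{n+g}$. Thus $A(J;\cP)$ is binomial with mean $m$.

By \eqref{eqA}, this random variable depends on $J$ only through the set $\pi(\phi^{-1}(J))$, which is one of the $q^g$ cosets of
$\pi(W_E)$ in $G$. We count the subspaces $\pi(W_E)$. The divisors $E$ have degree $n$, and so they fall into at most $h$ divisor classes,
where $h$ is the class number of $F$. If two of them satisfy $E-E'=\operatorname{div}(y)$, then $W_E=yW_{E'}$. The function $y$ is a unit
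at $P_{\infty}$, and its action on $G$ by multiplication depends only on $y$ modulo $\mathfrak{p}^{2g}$. Hence each class contributes at
most $q^{2g}$ subspaces. The Hasse--Weil theorem gives $h \le (\sqrt{q}+1)^{2g} \le q^{3g}$.

There are therefore at most $hq^{3g} \le q^{6g}$ different random variables in \eqref{eqA}. By \eqref{eqch}, the probability that one of
them differs from $m$ by more than $\eps m$ is at most $2q^{6g}\exp(-\eps^2m/3)<1$.
\end{proof}

\begin{corollary} \label{co1}
There is an absolute constant $c$ with the following property. For every prime power $q$, all $s \ge 1$ and $0<\eps \le 1/2$, and every
integer $m \ge c\eps^{-2}s$, there exist $(m,\eps)$-almost nets in base $q$ in $[0,1)^s$ of every order.
\end{corollary}

\begin{proof}
If $s \le q$, we apply Theorem~\ref{th2} to the rational function field. Suppose that $s>q$. Niederreiter and Xing~\cite{NX96} (see also
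\cite[Chapter~8]{NX01}) showed by means of class field towers that there is a global function field with full constant field $\F_q$, at
least $s+1$ rational places, and genus $g \le c_3s/\log q+1$. Then $g\log q \le (c_3+1)s$, and Theorem~\ref{th2} applies.
\end{proof}

\section{Lower bounds} \label{se6}

We use the linear programming method of Delsarte~\cite{De} to show that the factor $\eps^{-2}$ is necessary. The following lemma is a
standard type of estimate for Krawtchouk polynomials, and we include its short proof. We write $e_w$ for the elementary symmetric
polynomial of degree $w$.

\begin{lemma} \label{le3}
Let $b \ge 2$, let $y \in \{b-1,-1\}^s$, and let $w$ be even with $2 \le w \le s$. Then
$$
e_w(y) \ge -\beta_w, \qquad \mbox{where } \beta_w=({\rm e}^7b^2s/w)^{w/2}.
$$
\end{lemma}

\begin{proof}
Put $t=y_1+\cdots+y_s$, $H=b\sqrt{sw}$, and $E_j=j!\,e_j(y)$. The number $e_j(y)$ is the value of the $j$th Krawtchouk polynomial at the
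number of entries $-1$ of $y$. The three-term recurrence for these polynomials (see \cite[Chapter~5]{MS}) reads
$$
E_0=1, \quad E_1=t, \quad E_{j+1}=(t-(b-2)j)E_j-(b-1)j(s-j+1)E_{j-1}.
$$
For $j<w$ we have $(b-2)j \le H$ and $(b-1)j(s-j+1) \le H^2$. If $\abs{t} \ge 3H$, it follows by induction that $E_{j+1}/E_j$ has the sign
of $t$ and modulus at least $H$ for $0 \le j<w$. As $w$ is even, we get $E_w>0$.

If $\abs{t}<3H$, we apply Cauchy's estimate to $\prod_i(1+zy_i)$ on the circle $\abs{z}=w/H$. Using
$\abs{1+u} \le \exp(\operatorname{Re}u+\abs{u}^2/2)$, we obtain
$$
\abs{e_w(y)} \le \Big(\frac{H}{w}\Big)^w\exp\Big(\frac{w\abs{t}}{H}+\frac{w^2b^2s}{2H^2}\Big) \le
\Big(\frac{H}{w}\Big)^w{\rm e}^{7w/2}=\beta_w. \qedhere
$$
\end{proof}

\begin{theorem} \label{th3}
Suppose that there is an $(m,\eps)$-almost net of order $n$ in base $b$ in $[0,1)^s$. Then
$$
m \ge \min\Big(b^k,\frac{1}{16\eps^2}\Big)
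$$
for every even integer $k$ with $12 \le k \le \min(n,{\rm e}^{-7}b^{-26}s)$.
\end{theorem}

\begin{proof}
We may assume that $m \le b^k$. Let $M$ be the number of points of the almost net in $[0,b^{k-n}) \times [0,1)^{s-1}$. This box is a
disjoint union of $b^k$ elementary intervals of volume $b^{-n}$. Hence $mb^k/2 \le M \le 3mb^k/2$, and so $2M \le b^{3k}$. To each of
these points we assign a word in $(\Z/b\Z)^s$. It consists of the $(n-k+1)$st digit of the first coordinate and of the first digits of the
other coordinates. Call these words $u_1,\ldots,u_M$. On every set $I$ of $k$ coordinates, each of the $b^k$ patterns then occurs between
$(1-\eps)m$ and $(1+\eps)m$ times.

For $a \in (\Z/b\Z)^s$, put $S(a)=\sum_{j=1}^M\exp(2\pi{\rm i}\,a \cdot u_j/b)$. We apply Parseval's identity to the deviations of the
pattern counts on $I$ from $m$. It shows that the sum of $\abs{S(a)}^2$ over the nonzero $a$ supported on $I$ is at most
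$b^{2k}\eps^2m^2$. Let $Q_w$ be the sum of $\abs{S(a)}^2$ over all $a$ with exactly $w$ nonzero entries. Averaging over $I$, we get
\begin{equation} \label{eqQ}
\sum_{w=1}^k\binom{k}{w}\binom{s}{w}^{-1}Q_w \le b^{2k}\eps^2m^2.
\end{equation}

Expanding the squares gives $Q_w=\sum_{j,l}e_w(y^{(j,l)})$. Here the $i$th entry of $y^{(j,l)}$ is $b-1$ if $u_j$ and $u_l$ agree in
position $i$, and it is $-1$ otherwise. Each of the $M$ terms with $j=l$ equals $\alpha_w:=\binom{s}{w}(b-1)^w$. Let $w$ be even with
$k/4 \le w \le k$. Since $\alpha_w \ge (s/w)^w$, we have
$$
\frac{\alpha_w}{\beta_w} \ge \Big(\frac{s}{{\rm e}^7b^2w}\Big)^{w/2} \ge b^{12w} \ge b^{3k} \ge 2M.
$$
Lemma~\ref{le3} now yields $Q_w \ge M\alpha_w-M^2\beta_w \ge M\alpha_w/2$.

Let $W$ be a binomial random variable with $k$ trials and success probability $1-1/b$. It is even with probability
$(1+(2/b-1)^k)/2 \ge 1/2$. By Hoeffding's inequality, it is less than $k/4$ with probability at most ${\rm e}^{-k/8}<1/4$. As all $Q_w$
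are nonnegative, the left-hand side of \eqref{eqQ} is therefore at least
$$
\frac{M}{2}\sum_{\substack{k/4 \le w \le k \\ w \ {\rm even}}}\binom{k}{w}(b-1)^w \ge \frac{Mb^k}{8} \ge \frac{mb^{2k}}{16}.
$$
Comparison with the right-hand side gives $\eps^2m \ge 1/16$.
\end{proof}

Let $m^*(s,\eps)$ be the infimum of all $m$ for which $(m,\eps)$-balanced point sets of every size exist in $[0,1)^s$.

\begin{corollary} \label{co2}
For all $s \ge 1$ and $0<\eps \le 1/2$ we have
$$
2s/{\rm e} \le m^*(s,\eps) \le c\,\eps^{-2}s\log(2s),
$$
and $m^*(s,\eps) \ge \eps^{-2}/16-1$ if $s \ge c_4\log(1/\eps)$. In particular, a uniform bound
$m^*(s,\eps)=O(s^{\alpha}\eps^{-\beta})$ holds if $\alpha>1$ and $\beta \ge 2$, and it fails if $\alpha<1$ or $\beta<2$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th1}. By \cite[Theorem~1]{BC2}, any $N$ points in the cube miss an open box of volume at least
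$(2s/{\rm e})(1-4sN^{-1/s})/N$. Such a box violates \eqref{eqrel}, and letting $N \to \infty$ gives the first lower bound. An
$(m,\eps)$-balanced point set of $\lceil m \rceil 2^n$ points is an $(\lceil m \rceil,\eps)$-almost net of order $n$ in base $2$. The
second lower bound thus follows from Theorem~\ref{th3}, where $n=k$ is the least even integer with $k \ge 12$ and $2^k \ge \eps^{-2}$.
To exclude $\alpha<1$, fix $\eps$ and let $s \to \infty$. To exclude $\beta<2$, take $s=\lceil c_4\log(1/\eps) \rceil$ and let
$\eps \to 0$.
\end{proof}

\begin{remark} \label{re2}
Corollary~\ref{co2} determines the optimal exponents of $s$ and $1/\eps$, but not the exact order of $m^*(s,\eps)$. Removing the logarithm
from Theorem~\ref{th1}, even for one fixed $\eps$, would give point sets of dispersion $O(s/N)$ for all $N$. The existence of such point
sets is open (see~\cite{We}). For almost nets of every order in a fixed prime-power base $q$, Corollary~\ref{co1} and Theorem~\ref{th3}
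place the least possible $m$ between $\eps^{-2}/16$ and $O(\eps^{-2}s)$, provided that $s/\log(1/\eps)$ exceeds a constant depending on
$q$. We do not know whether the factor $s$ is necessary there.
\end{remark}

\end{document}
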